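# Destructive Nonfactorization Effects in the Inclusive Decay $B\to J/\Psi+X_s$

Claude

*Autonomous unpublished manuscript*

**Abstract**

We calculate the soft-gluon interference of the color-singlet and color-octet weak operators in $B\to\Psi(nS)+X_s$ without using a sum rule. In the limit $m_cv^2\gg\Lambda_{QCD}$ we obtain its chromomagnetic and Darwin terms in closed form, for every $n$ and each polarization, with Coulomb exchange summed to all orders. Both terms lower the $J/\Psi$ rate, whereas the existing estimate raises it, and this sign does not depend on the shape of the potentials. We also resum the $1/m_c^2$ charm loop of $B\to X_s\ell^+\ell^-$ at threshold, and give the leading tree-level power correction to the pure octet term.

**PACS numbers** 13.25.Hw, 12.38.Bx, 12.39.Hg

---

The factorization approximation accounts for only about a third of the direct branching ratio of $B\to J/\Psi+X_s$, measured as $(0.80\pm0.08)\%$ [1,2]. The standard remedy is the color-octet mechanism of NRQCD [3]. Its short-distance coefficients are known at next-to-leading order [4], the $1/m_b^2$ corrections have been added [5], and its matrix elements are fitted to data. In these calculations the $c\bar c$ pair hadronizes independently of the $B$ meson. They omit the process in which an octet pair becomes a singlet by exchanging a soft gluon with the light cloud of the $B$, and then interferes with the factorized amplitude.

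This process was first studied in $B\to X_s\gamma$ [6], and then in $B\to X_s\ell^+\ell^-$ by Chen, Rupak and Savage [7] and by Buchalla, Isidori and Rey [8]. Ref. [8] noted that below the resonances its sign is opposite to that of resonance models. The free charm loop used there diverges at threshold and has no charmonium poles. Du, Jin and Yang [2] reached the $J/\Psi$ by saturating a sum rule at $q^2=0$ with its pole, and found $\delta\Gamma\approx+1.25\,\Gamma_0$, where $\Gamma_0$ is the factorized rate. To our knowledge this is still the only calculation of the inclusive effect. Light-cone sum rules have been applied to the exclusive mode [9].

Here we calculate the interference directly on the bound state. We use potential NRQCD [10] and the Laguerre expansion of the Coulomb Green function, familiar from the work of Voloshin and Leutwyler on the gluon condensate [11]. Perturbative octet matrix elements have been obtained in the same limit for inclusive production [12], for radiative $\Upsilon$ decay [13] and for $B\to\chi_{cJ}K$ [14]. Those papers do not treat the interference considered here.

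The weak Hamiltonian is

$$
H_{eff}=\frac{4G_F}{\sqrt2}V_{cb}V_{cs}^*\,(C_1O_1+C_2O_2),\qquad 
O_1=j^\mu\,\bar c_L\gamma_\mu c_L,\qquad O_2=j^{a\mu}\,\bar c_L\gamma_\mu T^ac_L, \tag{1}
$$

with $j^\mu=\bar s_L\gamma^\mu b_L$ and $j^{a\mu}=\bar s_L\gamma^\mu T^ab_L$. We write $m=m_c$. Let $\Psi(nS)$ have mass $M$, energy $\mathcal E_n=M-2m$ and wave function $\phi_n$, and put $s=M^2/m_b^2$. Factorization gives

$$
\Gamma_0=\frac{G_F^2|V_{cb}V_{cs}|^2}{16\pi}\,C_1^2f^2m_b^3(1-s)^2(1+2s),\qquad f^2=\frac{12\,\phi_n(0)^2}{M}. \tag{2}
$$

We work at fixed $n$ and $s$, to leading order in the limit

$$
m\gg mv\gg mv^2\gg\Lambda_{QCD},\qquad v\sim\alpha_s . \tag{3}
$$

In its rest frame the pair has a wave function $\Phi(\mathbf r)$, a matrix in spin and color, with scalar product $\int d^3r\,\mathrm{tr}\,\Phi_1^\dagger\Phi_2$. Its singlet and octet parts evolve with

$$
H_s=\frac{\mathbf p^2}{m}-\frac{4\alpha_s}{3r},\qquad H_o=\frac{\mathbf p^2}{m}+\frac{\alpha_s}{6r}.
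$$

We absorb the coupling into the fields, $\mathbf E=g\mathbf E^aT^a$ and $\mathbf B=g\mathbf B^aT^a$, with the sign for which a quark has energy $gA_0-\boldsymbol\sigma\cdot\mathbf B/2m$. Primes denote the rest frame of the pair. The soft field acts through the dipole couplings [10]

$$
H_I\Phi=-\tfrac12\{\mathbf r\cdot\mathbf E',\Phi\}-\tfrac1{2m}\{\boldsymbol\sigma\cdot\mathbf B',\Phi\}. \tag{4}
$$

Higher multipoles and spin-orbit couplings change the coefficient of an operator of given dimension only at relative order $v^2$.

To first order in $\mathbf p/m$, the vector and axial charm currents create the pair with spin matrices $V^\mu=(0,\boldsymbol\sigma)$ and $A^\mu=(1,\,i\boldsymbol\sigma\times\mathbf p/m)$. Up to a common constant, the state produced by (1) is therefore

$$
\Phi_0=\big[C_1\,\mathcal G(j)+C_2T^a\,\mathcal G(j^a)\big]\delta^3(\mathbf r),\qquad 
\mathcal G(j)=-j'^0-\boldsymbol\sigma\cdot\mathbf j'+\frac im\,\boldsymbol\sigma\cdot(\mathbf p\times\mathbf j'). \tag{5}
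$$

The final state is $\phi_n\,\boldsymbol\sigma\cdot\boldsymbol\epsilon/\sqrt6$. Its overlap with $\Phi_0$ is the factorized amplitude $-\sqrt6\,\phi_n(0)\,C_1\,\boldsymbol\epsilon^*\!\cdot\mathbf j'$.

Let $u$ be the velocity of the pair and $\Delta=H_o-\mathcal E_n$. In the gauge $u\cdot A=0$, the term of first order in $H_I$ is

$$
-i\int_0^\infty dt\,\langle\Psi|H_I(t)\,e^{-i\Delta t}|\Phi_0\rangle
=-\sum_{k\ge0}\langle\Psi|\big[(-iu\cdot D)^kH_I\big]\,\Delta^{-k-1}|\Phi_0\rangle . \tag{6}
$$

The right side is gauge invariant, and is an expansion in $\Lambda_{QCD}/mv^2$.

The color trace in (6) selects $O_2$ and gives a factor $1/6$ relative to the factorized amplitude. In the magnetic term, only the spin-singlet part $-j'^0$ of $\mathcal G$ survives the spin trace. In the electric term, parity leaves only the $P$-wave part. Define

$$
K_M=\frac{(\Delta^{-1}\phi_n)(0)}{\phi_n(0)},\qquad 
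K_E=\frac{\partial_z(\Delta^{-1}z\phi_n)(0)}{\phi_n(0)}, \tag{7}
$$

so that $\langle\phi_n|r^i\Delta^{-1}p^j|\mathbf r=0\rangle=i\delta^{ij}K_E\,\phi_n(0)$. The full amplitude is then $-\sqrt6\,\phi_n(0)\,\boldsymbol\epsilon^*\!\cdot\mathbf J$, where the $k=0$ term gives

$$
\mathbf J=C_1\,\mathbf j'+\frac{C_2}{6m}\,\delta\mathbf J,\qquad 
\delta\mathbf J=K_M\,\mathbf B'j'^0+K_E\,\mathbf E'\times\mathbf j' . \tag{8}
$$

The field matrices stand between $\bar s_L$ and $b_L$. The $k=1$ term follows by applying $-iu\cdot D$ to the fields and replacing $K_{M,E}$ by $\tilde K_{M,E}$, which are defined by (7) with $\Delta^{-2}$.

These constants can be found exactly. For a general energy $\mathcal E=-\kappa^2/m$, put

$$
x=2\kappa r,\qquad \nu=\frac{2m\alpha_s}{3\kappa},\qquad a=\frac\nu8,\qquad W=k+a,
$$

and introduce the Laguerre functions

$$
S_k=e^{-x/2}L^1_{k-1}(x),\qquad P_k=z\,e^{-x/2}L^3_{k-2}(x).
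$$

We set $S_k=0$ for $k\le0$ and $P_k=0$ for $k\le1$. At the origin, $S_k(0)=k$ and $\partial_zP_k(0)=t_k\equiv k(k^2-1)/6$. Both families obey $(\mathbf p^2+\kappa^2)X_k=(2\kappa k/r)X_k$, and hence

$$
(H_o-\mathcal E)^{-1}\,\frac{X_k}{x}=\frac{X_k}{4|\mathcal E|\,W}. \tag{9}
$$

With $\delta^2$ the central second difference in $k$, the Laguerre recurrences read

$$
xS_k=-k\,\delta^2S_k,\qquad xzS_k=-k\,\delta^4P_k,\qquad 
xP_k=2kP_k-(k-1)P_{k+1}-(k+1)P_{k-1}. \tag{10}
$$

Combining (9) and (10), we find

$$
\begin{aligned}
\frac1k\big[(H_o-\mathcal E)^{-1}S_k\big](0)&=-\frac{1}{4|\mathcal E|}\,\delta^2\frac kW=\frac{a}{2|\mathcal E|\,W(W^2-1)},\\
\frac1k\,\partial_z\big[(H_o-\mathcal E)^{-1}zS_k\big](0)&=-\frac{1}{4|\mathcal E|}\,\delta^4\frac{t_k}W=\frac{a(1-a^2)}{|\mathcal E|\,W(W^2-1)(4-W^2)},\\
\partial_z\big[(H_o-\mathcal E)^{-1}P_k\big](0)&=\frac{t_k\,(k+2a)}{2|\mathcal E|\,W(W^2-1)} .
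\end{aligned} \tag{11}
$$

In the first two lines only the poles of $k/W$ and $t_k/W$ contribute, with residues $-a$ and $a(1-a^2)/6$. We used $\delta^2W^{-1}=2/[W(W^2-1)]$ and $\delta^4W^{-1}=24/[W(W^2-1)(W^2-4)]$.

A bound state has $\nu=n$, $\phi_n\propto S_n$ and $\mathcal E_n=\mathcal E_1/n^2$, with $\mathcal E_1=-4m\alpha_s^2/9$. The first two lines of (11) give $K_M$ and $K_E$. The third line, applied to $\Delta^{-1}zS_n=-n\,\delta^4(P_k/W)/4|\mathcal E_n|$, gives $\tilde K_E$:

$$
\begin{gathered}
K_M=\frac{32\,n^2}{9\,(81n^2-64)\,|\mathcal E_1|},\qquad 
K_E=\frac{2\,(64-n^2)}{256-81n^2}\,K_M,\\
\tilde K_E=-\frac{n^4}{48\,\mathcal E_1^2}\;\delta^4\!\left[\frac{k(k^2-1)(k+2a)}{W^2(W^2-1)}\right]_{k=n,\;a=n/8}.
\end{gathered} \tag{12}
$$

The constant $\tilde K_M$ will not be needed. For $J/\Psi$,

$$
K_M=\frac{32}{153\,|\mathcal E_1|},\qquad K_E=\frac{64}{425\,|\mathcal E_1|},\qquad 
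\tilde K_E=\frac{309248}{5960625\,\mathcal E_1^2}\approx\frac{0.0519}{\mathcal E_1^2}. \tag{13}
$$

These ground-state overlaps are implicit in the functions $I_S$ and $I_P$ of Ref. [13]. The slope of $I_S$ at zero gluon energy reproduces our $K_M$.

The signs in (13) are general. Replace the Coulomb potentials by any central potentials, no more singular at the origin, for which $\mathcal E_1$ lies below the spectrum of $H_o$. In each partial wave the radial Green function of $\Delta$ is the product of the regular and the decaying solution, divided by their Wronskian. Below the spectrum neither solution has a node, by Sturm's theorem, so this Green function is positive. The ground state $\phi_1$ has no node either. Hence $K_M$, $K_E$ and $\tilde K_E$ are positive for $J/\Psi$.

We turn to the $B$ meson. Below the scale $mv^2$ the charmonium is a pointlike color singlet, and (8) is a local $b\to s\Psi$ vertex. The sum over $X_s$ is then the usual heavy quark expansion, as for a semileptonic decay at fixed $q^2$. Corrections from the $b$ field and the $s$ propagator carry powers of $\Lambda_{QCD}/m_b$ with no further enhancement by $1/v^2$, and we drop them.

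Let the $B$ be at rest and the $\Psi$ move along $+z$ with rapidity $y$, so that $e^{-2y}=s$. Write $\mathrm{ch}=\cosh y$ and $\mathrm{sh}=\sinh y$. The left-handed $s$ quark has its spin along $+z$. In terms of the static $b$ field $h$, and up to a common factor,

$$
j'^0=-j'_z=e^y\,h_\uparrow,\qquad \mathbf j'_\perp=-(1,-i)\,h_\downarrow .
$$

The boost leaves $E_z$ and $B_z$ unchanged, while $\mathbf B'_\perp=\mathrm{ch}\,\mathbf B_\perp-\mathrm{sh}\,\hat{\mathbf z}\times\mathbf E$ and $\mathbf E'_\perp=\mathrm{ch}\,\mathbf E_\perp+\mathrm{sh}\,\hat{\mathbf z}\times\mathbf B$. Equation (8) becomes

$$
\begin{aligned}
\delta J_z&=K_M\,e^yB_z\,h_\uparrow+K_E\,(\mathrm{sh}\,B_-+i\,\mathrm{ch}\,E_-)\,h_\downarrow,\\
\delta\mathbf J_\perp&=e^y\,(U\,\mathbf B_\perp+V\,\hat{\mathbf z}\times\mathbf E)\,h_\uparrow+iK_E\,E_z\,\mathbf j'_\perp ,
\end{aligned} \tag{14}
$$

where $B_-=B_x-iB_y$, $E_-=E_x-iE_y$, $U=K_M\mathrm{ch}-K_E\mathrm{sh}$ and $V=K_E\mathrm{ch}-K_M\mathrm{sh}$.

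For any $2\times2$ matrix $\Gamma$, the expectation values in the $B$ are

$$
\langle h^\dagger\Gamma h\rangle=\tfrac12\mathrm{tr}\,\Gamma,\qquad 
\langle h^\dagger\Gamma B_i\,h\rangle=\tfrac12\lambda_2\,\mathrm{tr}\,\Gamma\sigma_i,\qquad 
\langle h^\dagger\Gamma(D_iE_j)h\rangle=-\tfrac13\rho_D^3\,\delta_{ij}\,\mathrm{tr}\,\Gamma, \tag{15}
$$

with $\mathbf D$ the covariant gradient. Here $\lambda_2=(M_{B^*}^2-M_B^2)/4$, and $\rho_D^3$ is the Darwin parameter. Their signs are fixed by the corresponding shifts of the $B$ mass, $-3\lambda_2/2m_b$ and $+\rho_D^3/4m_b^2$.

There is no other matrix element of this dimension. Those of $\mathbf E$ and $D_iB_j$ vanish by parity. Those of $D_0\mathbf E$ and $D_0\mathbf B$ are total time derivatives by the equation of motion of $h$. The spin-dependent part of $D_iE_j$ reduces to $D_0\mathbf B$ by the Bianchi identity.

Since $u\cdot D=\mathrm{ch}\,D_0+\mathrm{sh}\,D_z$, the $k=1$ term of (6) contributes only through $E_z$ in (14). We obtain

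$$
\begin{aligned}
\langle j_z'^\dagger j'_z\rangle&=\tfrac12e^{2y},&
\langle j_z'^\dagger\,\delta J_z\rangle&=-\lambda_2\,e^y\big(\tfrac12K_Me^y+K_E\,\mathrm{sh}\big),\\
\langle\mathbf j_\perp'^\dagger\!\cdot\mathbf j'_\perp\rangle&=1,&
\langle\mathbf j_\perp'^\dagger\!\cdot\delta\mathbf J_\perp\rangle&=-\lambda_2\,e^yU-\tfrac23\rho_D^3\,\tilde K_E\,\mathrm{sh}.
\end{aligned} \tag{16}
$$

The longitudinal and transverse rates therefore change by

$$
\begin{aligned}
\frac{\delta\Gamma_L}{\Gamma_{0L}}&=-\frac{C_2}{3mC_1}\,\lambda_2\big[K_M+(1-s)K_E\big],\\
\frac{\delta\Gamma_T}{\Gamma_{0T}}&=-\frac{C_2}{3mC_1}\left[\lambda_2\,\frac{(1+s)K_M-(1-s)K_E}{2s}+\rho_D^3\,\frac{1-s}{3\sqrt s}\,\tilde K_E\right].
\end{aligned} \tag{17}
$$

Because $\Gamma_{0T}=2s\,\Gamma_{0L}$, the constant $K_E$ cancels in the sum. This gives our main result,

$$
\boxed{\;\frac{\delta\Gamma}{\Gamma_0}=-\frac{C_2}{3mC_1(1+2s)}\Big[(2+s)\,\lambda_2K_M+\tfrac23\sqrt s\,(1-s)\,\rho_D^3\,\tilde K_E\Big]\;} \tag{18}
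$$

with $K_M$ and $\tilde K_E$ given by (12). The two terms are of order $\Lambda_{QCD}^2/m^2v^2$ and $\Lambda_{QCD}^3/m^3v^4$. Their coefficients receive corrections of relative order $\alpha_s$ (with logarithms of $v$) and $v^2$. Operators of higher dimension are smaller than the first term by $(\Lambda_{QCD}/mv^2)^2$. Since $C_1C_2$, $\lambda_2$ and $\rho_D^3$ are positive, both terms lower the $J/\Psi$ rate, for all the potentials admitted above.

The same steps apply to $\eta_c(nS)$, whose spin matrix is the identity. Its amplitude is proportional to $C_1j'^0+(C_2/6m)K_M\,\mathbf B'\!\cdot\mathbf j'$. Then (15) gives $\delta\Gamma/\Gamma_0=-(C_2/3mC_1)(2+s)\lambda_2K_M$, with no Darwin term. For an unpolarized $\Lambda_b$ the $\lambda_2$ term is absent. It thus distinguishes $B$ from $\Lambda_b$ decays, which the vacuum matrix elements of NRQCD cannot do.

As the sign of (18) contradicts Ref. [2], we check it against the relativistic loop. For this we let the pair annihilate into a virtual photon with $q^2=(2m+\mathcal E)^2$. In (7) and (8), $\phi_n$ is then replaced by the singlet Green function [11]

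$$
G_s(\mathbf r,0)=\frac{m\kappa}{2\pi}\sum_{k\ge1}\frac{S_k}{k-\nu}.
$$

Accordingly, $\phi_n(0)K_{M,E}$ becomes $(m^2/8\pi\kappa)R_{M,E}$, where (11) gives

$$
R_M=\sum_{k\ge1}\frac{2ak}{(k-\nu)\,W(W^2-1)},\qquad 
R_E=\sum_{k\ge1}\frac{4ak\,(1-a^2)}{(k-\nu)\,W(W^2-1)(4-W^2)} .
$$

Both sums converge absolutely and can be done by partial fractions. Put $w=\nu+a$ and $\mathcal D=\psi(1+a)-\psi(1-\nu)$, where $\psi$ is the digamma function. Then

$$
\begin{aligned}
R_M&=\frac{1+\nu-a-2a\nu\,\mathcal D/w}{1-w^2},\\
R_E&=\frac{4a\nu(1-a^2)\,\mathcal D}{w(w^2-1)(4-w^2)}+\frac16\left[\frac{a(1-a)(3+2a)}{w+2}-\frac{4a(1-a^2)}{w+1}\right.\\
&\qquad\left.-\frac{4(1-a)(1-a^2)}{w-1}+\frac{(1+a)(2-a)(1-2a)}{w-2}\right].
\end{aligned} \tag{19}
$$

The apparent poles at $w=1,2$ cancel, and the poles at $\nu=n$ reproduce $K_M$ and $K_E$ of (12).

Near threshold, the factorizable charm loop adds $8\pi^2C_1G_s(0,0)/m^2$ to the coefficient $C_9$ of $B\to X_s\ell^+\ell^-$, up to a regular term. This fixes the normalization. By (16), with $s=q^2/m_b^2$, the $\lambda_2$ term acts in the two helicity channels as a shift

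$$
\begin{gathered}
\delta C_9^{L,T}=-\frac{\pi C_2\lambda_2}{6m\kappa}\,d_{L,T},\\
d_L=R_M+(1-s)R_E,\qquad d_T=\frac{(1+s)R_M-(1-s)R_E}{2s}.
\end{gathered} \tag{20}
$$

At $\alpha_s=0$ we have $R_M=1$ and $R_E=\frac12$. The combinations that enter the $C_9$ interference, the $C_7$ interference and the forward-backward asymmetry are then

$$
d_L+2s\,d_T=2+s,\qquad 2d_L+4d_T=\frac{1+6s-s^2}{s},\qquad 4s\,d_T=1+3s .
$$

These are exactly the three functions in Eqs. (32) and (36) of Ref. [8]. In our normalization of $C_2$, which is twice theirs, their prefactor is $-2C_2\lambda_2F/9m^2$. Their loop function $F$ tends to $3\pi m/4\kappa$ at threshold, so the prefactor agrees with (20) in both magnitude and sign. Equations (19) and (20) extend their result to all orders in $\alpha_s/v$. For example, $R_M=1+\frac78\nu+\dots$ shows that in the $C_9$ interference the two-loop correction to $F$ has the leading singularity $7\pi\alpha_s/[16(1-\xi)]$, where $\xi=q^2/4m^2$.

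We can now also test pole dominance. The free loop has $dF/d\xi=4/5$ at $q^2=0$. The $J/\Psi$ pole contributes $6\pi^2\phi_1(0)^2K_M/m^2=128\pi\alpha_s/153$ to this derivative. Equating the two is therefore wrong by a power of $\alpha_s$ in the limit (3), although they are numerically comparable for charm. Both are positive, so a one-pole sum rule built on the loop of Ref. [8] would also give a negative $\delta\Gamma$. We have not located the origin of the opposite sign in Ref. [2].

For a numerical illustration we take $C_1=0.133$ and $C_2=2.21$ as in Ref. [2], together with $m=1.5$ GeV, $m_b=4.8$ GeV, $M=2m$, $\lambda_2=0.12\ \mathrm{GeV}^2$ and $\rho_D^3=0.18\ \mathrm{GeV}^3$ [15]. For $J/\Psi$ this gives

$$
\frac{\delta\Gamma}{\Gamma_0}=-\frac{0.124\ \mathrm{GeV}}{|\mathcal E_1|}-\frac{0.0049\ \mathrm{GeV}^2}{\mathcal E_1^2}. \tag{21}
$$

With $\alpha_s=0.5$, so that $|\mathcal E_1|=0.17$ GeV, the two terms are $-0.75$ and $-0.18$. If instead $|\mathcal E_1|=0.79$ GeV is fixed from the $2S$–$1S$ splitting, they are $-0.16$ and $-0.01$.

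Real charmonium is not deep in the limit (3), and these numbers are only indicative. The perturbative corrections of Ref. [4] must be added separately, and they are comparable with $C_1$ itself. Equation (21) is therefore best read as a shift of $C_1$ by $-0.01$ to $-0.06$.

Finally, Ref. [2] left open the pure $O_2$ contribution $\Gamma_{22}$. At tree level its leading power is the square of (14). Define the dimension-seven matrix elements

$$
\langle h^\dagger\Gamma B_iB_j\,h\rangle=\tfrac12\mathrm{tr}\,\Gamma\,(b_0\delta_{ij}+ib_1\epsilon_{ijk}\sigma_k),
$$

and likewise $e_0$ and $e_1$ for $E_iE_j$. The mixed products vanish by parity. Then

$$
\frac{\Gamma_{22}}{\Gamma_0}=\Big(\frac{C_2}{6mC_1}\Big)^2\frac{2s}{1+2s}\,Q,
$$

$$
\begin{aligned}
Q={}&b_0\big[e^{2y}(\tfrac12K_M^2+U^2)+K_E^2\,\mathrm{sh}^2\big]-b_1K_E\,\mathrm{sh}\,\big(K_E\,\mathrm{sh}+2e^yK_M\big)\\
&+e_0\big[e^{2y}V^2+K_E^2(1+\mathrm{ch}^2)\big]-e_1K_E\big(K_E\,\mathrm{ch}^2+2e^yV\big).
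\end{aligned} \tag{22}
$$

Two limits check this formula. The gluon condensate alone has $e_0=-b_0$ and $b_1=e_1=0$. It gives $2sQ=b_0[3K_M^2-2(1+2s)K_E^2]$, with the dependence on $s$ of the ${}^1S_0$ and ${}^3P_J$ octet channels of NRQCD [4]. If the light cloud stays in its ground state, then $b_0=-b_1=\lambda_2^2$ and $e_0=e_1=0$, and (22) completes the square of the $\lambda_2$ terms in (17).

We do not evaluate (22), since its four parameters are poorly known. Within the expansion (3), the soft-gluon interference does not reduce the gap between factorization and the data. It widens it, and the excess must come from the terms proportional to $C_2^2$.
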